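\documentclass{elsart}
\usepackage{amssymb}

\begin{document}

\begin{frontmatter}
\title{Supernova Neutrino Mass Limits without a Light Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an upper limit on the lightest neutrino mass from the first or last events of a supernova burst. It is given by a single product over inverse $\beta$ decay events, and its confidence level is proved for every light curve and any number of events. Apart from the distance, the only astrophysical input is a one-sided bound on the spectrum near the edge of the burst. At an abrupt edge, such as black hole formation, no limit with the same guarantee is stronger. For benchmark supernovae at $10\,$kpc, the median 95\% C.L. limit is below $12.4\,$eV in Borexino, about $1.1\,$eV from the onset in JUNO, and below $0.53\,$eV from a cutoff in JUNO. The onset figure matches that published for a light-curve fit with free start and rise times. For the cutoff benchmark we prove that no valid analysis with an unknown cutoff time has a median below $0.45\,$eV.
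\end{abstract}

\begin{keyword}
Neutrino detector \sep Supernovae \sep Neutrino mass
\PACS 14.60.Pq \sep 95.55.Vj \sep 97.60.Bw
\end{keyword}
\end{frontmatter}

\section{Introduction}

Two dozen neutrinos from SN1987A remain the only ones recorded from a stellar collapse. The next supernova in the Galaxy will deliver thousands, but it may be the only one for decades. There will be no second burst with which to test the emission model used to interpret the first. Conclusions about the neutrino itself should therefore rely on that model as little as possible.

One such conclusion concerns the mass, which delays slow neutrinos relative to fast ones~\cite{Zatsepin}. SN1987A gave $m<5.7\,$eV~\cite{Loredo}. Following Beacom and Vogel~\cite{BV}, Cadonati, Calaprice and Chen~\cite{CCC} compared the mean arrival times of neutral-current and charged-current events in Borexino. They found a sensitivity of 55--79$\,$eV to the heavy flavors. Oscillation data have since tied the three masses together, so that inverse $\beta$ decay constrains all of them.

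The strongest forecasts now come from fits to a model of the signal~\cite{Nardi,PRV,Lu,Pompa,Denton}; see Ref.~\cite{Dedin} for a recent compilation. For JUNO, Lu {\em et al.}~\cite{Lu} obtain $0.83\,$eV if the start and rise times of the emission are known, and $1.12\,$eV if they are fitted. Black hole formation ends the signal abruptly and gives a sharper marker~\cite{BBM}, from which Parker and Wurm~\cite{PW} forecast $0.39\,$eV. The confidence level of each of these limits is conditional on the fitted form.

The closest precedent for our approach is that of Totani~\cite{Totani}. He subtracts the hypothetical delays and tests the first few hundred events for a correlation between time and energy, reaching 1.5--2.8$\,$eV in Super-Kamiokande. The calibration is approximate. For a true mass of $5\,$eV, the nominal 95\% upper limit fell below the true value in 28 of his 100 trials, which he tentatively attributes to spectral hardening. Single early or late events have also been used as time stamps~\cite{Arnaud,Hansen}.

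In this paper we construct a limit that needs no light curve and no external time stamp, and that tolerates any spectral evolution within a stated bound. To our knowledge it is the first supernova time-of-flight mass limit whose coverage is proved in this generality. We then derive its sampling distribution, show that it is optimal at an abrupt edge, and evaluate it for Borexino and JUNO. All our numbers come from the formulas below; no simulation is used.

\section{Mass Signatures in Liquid Scintillator}

The reaction $\bar\nu_e+p\to e^++n$ gives an arrival time $t_i$ and a neutrino energy $E_i$ for each event. Apart from a common offset,
\begin{equation}\label{tof}
t_i=s_i+\mu_i x_i,\qquad x_i=\left(\frac{10\,{\rm MeV}}{E_i}\right)^2,
\end{equation}
where $s_i$ is the emission time. A mass $m$ and a distance $D$ correspond to the coefficient
\begin{equation}
\mu=5.15\,{\rm ms}\left(\frac{m}{\rm eV}\right)^2\frac{D}{10\,{\rm kpc}}.
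\end{equation}
We let $\mu>0$ refer to the lightest state and $\mu_i\geq\mu$ to the eigenstate of event $i$. The first and last arrival times are $t_F$ and $t_L$.

We hold the emission times and eigenstates of the detected neutrinos fixed and regard only their energies as random. The energies are then independent, as they are for Poisson sampling of any flux. Nothing is assumed about the $s_i$, so a bound proved in this way holds for every light curve.

Some assumption on the spectrum is unavoidable. A source that emitted each energy earlier by $\mu x$ would reproduce any massless signal exactly.

\subsection{Onset of the burst}

We assume that the early spectrum is never softer than a reference. That is, for a nonincreasing function $S$ with $S(y)=1$ for $y\leq0$,
\begin{equation}\label{floor}
P(x_i\geq y)\leq S(y)\qquad\mbox{for all } y .
\end{equation}
Within this bound the detected spectrum may depend arbitrarily on time and eigenstate, and may include any flavor conversion. Define
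\begin{equation}\label{pon}
p(\mu)=\prod_i S\left(x_i-\frac{t_i-t_F}{\mu}\right).
\end{equation}
Our main result is that, at the true value of $\mu$,
\begin{equation}\label{valid}
P\left[\,p(\mu)\leq\alpha\,\right]\leq\alpha\qquad(0<\alpha<1).
\end{equation}

To prove this, consider the probability that nothing arrives before a time $t$. By independence it is
\begin{equation}
G(t)=P(t_F\geq t)=\prod_i P\left(x_i\geq\frac{t-s_i}{\mu_i}\right).
\end{equation}
Like any tail probability evaluated at its own random variable, it obeys $P[G(t_F)\leq\alpha]\leq\alpha$. Since $t_i\geq t_F$ and $\mu_i\geq\mu$,
\begin{equation}
\frac{t_F-s_i}{\mu_i}=x_i-\frac{t_i-t_F}{\mu_i}\geq x_i-\frac{t_i-t_F}{\mu}.
\end{equation}
Together with Eq.~(\ref{floor}) this gives $G(t_F)\leq p(\mu)$, and Eq.~(\ref{valid}) follows.

Every factor in Eq.~(\ref{pon}) is nonincreasing in $\mu$. Hence
\begin{equation}\label{limit}
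\mu_{\rm lim}=\sup\{\mu:\ p(\mu)>\alpha\}
\end{equation}
is an upper limit with confidence level at least $1-\alpha$. We set $\alpha=0.05$ throughout, and take $p=1$ if there are no events.

The physical content is simple. If the mass were large, the soft events seen just after $t_F$ would have left the star well before the first event did. It is unlikely that every neutrino emitted so early was slow enough to arrive so late.

An event with $s_i\geq t_F$ contributes a factor of one to both $G(t_F)$ and $p$. Thus, if Eq.~(\ref{floor}) is known only for emission before some time $s_*$, the right side of Eq.~(\ref{valid}) increases by at most $P(t_F>s_*)$. In a large detector only the first few milliseconds need to obey the bound.

\subsection{Black hole cutoff}

Eq.~(\ref{tof}) is unchanged if the signs of $t$, $s$ and $x$ are all reversed, which exchanges the first and last arrivals. Suppose then that the late spectrum is never harder than a reference, $P(x_i\leq y)\leq F(y)$ with $F$ nondecreasing. The same proof establishes Eq.~(\ref{valid}) for
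\begin{equation}\label{poff}
p(\mu)=\prod_i F\left(x_i+\frac{t_L-t_i}{\mu}\right),
\end{equation}
and the limit is again given by Eq.~(\ref{limit}). The cutoff need not be sharp and its time need not be known. Softening by gravitational redshift preserves the assumption.

\subsection{Spectrum from the data}

For degenerate masses the reference can be replaced by the data themselves. Under the hypothesis $\mu$, the times $s_i=t_i-\mu x_i$ are known. Select the $K$ latest, $s_1>\dots>s_K$, and let $t_L$ be the last arrival among them. Assume that their densities in $x$ obey
\begin{equation}\label{mlr}
f_i(y)\,f_j(y')\leq\Gamma\,f_i(y')\,f_j(y)\qquad(i<j,\ y<y').
\end{equation}
For $\Gamma=1$ this says that the spectrum does not harden, while $\Gamma>1$ permits limited hardening. Let $c_n$ count the selected events with $x_j\leq(t_L-s_n)/\mu$, and put $l_n=c_n-n+1$. Then Eq.~(\ref{valid}) also holds for
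\begin{equation}\label{perm}
\hat p(\mu)=\prod_{n=1}^{K}\frac{\Gamma l_n}{\Gamma l_n+K-c_n}.
\end{equation}

For the proof, fix the unordered set of $x$ values and replace $t_L$ by an arbitrary time $t$. The event $t_L\leq t$ requires $x_n\leq(t-s_n)/\mu$ for each $n$, and these bounds increase with $n$. If some $l_n\leq0$, the event is impossible.

Otherwise, assign values to the first $n-1$ events in agreement with their bounds. Of the remaining values, $l_n$ are allowed for event $n$ and $K-c_n$ are too large. Exchanging an allowed value with a forbidden one and using Eq.~(\ref{mlr}) shows that event $n$ takes the former with at most $\Gamma$ times the probability of the latter. Its chance of meeting the bound is therefore at most the $n$th factor of Eq.~(\ref{perm}). The product bounds $P(t_L\leq t)$, and we conclude as before.

The onset version follows by reflection. For $\Gamma=1$, Eq.~(\ref{perm}) is a count of restricted permutations, of the kind used for truncated data by Efron and Petrosian~\cite{EP}. The parameter $\Gamma$ is borrowed from Rosenbaum's sensitivity analysis~\cite{Rosenbaum}.

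\section{Edge Detection in a Real Detector}

The products (\ref{pon}) and (\ref{poff}) are monotonic in each $x_i$, which makes energy errors easy to include. If each relevant $x_i$ is known to lie in an interval, one inserts the lower end at the onset and the upper end at the cutoff. This can only increase $p$. Likewise, a lower bound on $D$ suffices to convert $\mu_{\rm lim}$ into a mass.

Suppose that, with probability $\epsilon$, one of these intervals fails or a background event enters the analysis window. The confidence level is then still at least $1-\alpha-\epsilon$.

Neutrinos scattered in the envelope form a hard echo after black hole formation~\cite{Gullin}, which may violate the bound $F$. For degenerate masses, any selection based only on the times $s_i=t_i-\mu x_i$ leaves the proof intact. One may therefore discard all events with $s_i$ beyond a time chosen to precede the echo, assuming nothing about their spectrum. Neither this test nor Eq.~(\ref{perm}) need be monotonic in $\mu$, but Eq.~(\ref{limit}) keeps its coverage. We do not evaluate their sensitivities.

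A margin in the spectrum is conveniently described by replacing a nominal $S$ or $F$ with its power $\theta\leq1$. The rejection rule becomes $p\leq\alpha^{1/\theta}$. At the onset, $\theta=3/4$ allows 18\% of the events to lie below the nominal 10\% energy quantile, and 3.2\% below the 1\% quantile.

\section{Consequences for Neutrino Mass}

\subsection{Distribution of the Limit}

To find the sensitivity we take massless neutrinos, exact energies, and a constant continuous spectrum equal to the nominal reference. Let $R(t)$ be the event rate, $\Lambda(t)$ its integral up to $t$, and $N=\Lambda(\infty)$. Brackets denote averages, and $v_+=\max(v,0)$.

The first event contributes the factor $S(x)$, which is uniform and independent of everything else. Thus $-\ln p=\xi+W$, where $\xi$ is a unit exponential variable and $W$ is the sum over later events. Given $t_F$, those events form a Poisson process.

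Define $y_z$ by $S(y_z)=e^{-z}$. An event adds more than $z$ to $W$ exactly when $t-t_F<\mu(x-y_z)$. Hence $W$ is a compound Poisson sum, in which the mean number of terms exceeding $z$ is
\begin{equation}\label{levy}
\nu(z)=\left\langle\Lambda\left(t_F+\mu(x-y_z)_+\right)\right\rangle-\Lambda(t_F).
\end{equation}
Since $t_F$ has density $Re^{-\Lambda}$, this determines the distribution of $p$ completely.

A simple bound follows. Campbell's formula~\cite{Kingman} gives, at fixed $t_F$,
\begin{equation}
\langle e^{-W}\rangle=\exp\left[-\int_0^\infty\nu(z)\,e^{-z}\,dz\right].
\end{equation}
If $z$ is exponentially distributed, $y_z$ is an independent draw $x'$ from the spectrum. Writing $w=(x-x')_+$ and averaging over $t_F$, we obtain
\begin{equation}\label{I}
I(\mu)=\int dt\,R(t)\exp\left[-\langle\Lambda(t+\mu w)\rangle\right].
\end{equation}
At fixed $W$, the probability that $p>\alpha^{1/\theta}$ is $(1-1/v)_+$, with $v=e^{-W}\alpha^{-1/\theta}$. This never exceeds $v/4$. Adding the probability of seeing no event,
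\begin{equation}\label{sens}
P(\mu_{\rm lim}>\mu)\leq\frac{I(\mu)}{4\alpha^{1/\theta}}+e^{-N}.
\end{equation}
For large $N$, the median limit is therefore at most $\mu$ once $I(\mu)\leq2\alpha^{1/\theta}$. The same result holds at a cutoff, with time counted backwards.

The first two moments of $w$ are
\begin{equation}
\langle w\rangle=g\equiv{\textstyle\frac12}\langle|x-x'|\rangle,\qquad
\langle w^2\rangle=\sigma^2\equiv\langle x^2\rangle-\langle x\rangle^2 .
\end{equation}
At an abrupt edge with constant rate, $I=e^{-R\mu g}$, and so
\begin{equation}\label{step}
{\rm median}\ \mu_{\rm lim}\leq\frac{\ln(1/2\alpha^{1/\theta})}{R\,g}.
\end{equation}
If the rate grows as $t^k$, rescaling time shows that the mass limit at fixed distance varies with detector mass $M$ as $M^{-1/(2k+2)}$. This contains both the fourth-root law of Ref.~\cite{CCC} and the square-root law of Ref.~\cite{BBM}.

\subsection{Optimality at an Abrupt Edge}

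Let massless neutrinos arrive at a constant rate $R$ for all $t<0$ and then stop. Their spectrum is $F$, with density $f$ and $\langle x\rangle<\infty$, and we take $\theta=1$. We compare $\mu_{\rm lim}$ with two classes of competitors.

{\em (a) Limits valid for arbitrary emission times.} Every such limit is stochastically at least as large as $\mu_{\rm lim}$.

To see this, fix a test value $\mu$ and put $s_i=t_i-\mu x_i$. The points $(s_i,x_i)$ are Poisson, with intensity $Rf(x)$ on the region $s+\mu x<0$. Given the $s_i$, the $x_i$ are independent draws from $f$ restricted to $x<-s_i/\mu$.

This is exactly the distribution under the hypothesis $\mu$, with these emission times, conditioned on $t_L<0$. Under that hypothesis $t_L$ has the continuous distribution function $H(t)=\prod_iF((t-s_i)/\mu)$. Moreover $H(0)>0$, because each factor is positive and $\sum_i[1-F(-s_i/\mu)]$ has mean at most $R\mu\langle x\rangle$.

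A competitor excludes $\mu$ with probability at most $\alpha$ under the hypothesis. After conditioning, it does so with probability at most $\min[1,\alpha/H(0)]$. Our statistic is $p=H(t_L)$, which after conditioning is uniform on $[0,H(0)]$, so it attains this value. Averaging over the $s_i$ proves the claim, since $\mu$ was arbitrary. The same argument applies to an abrupt onset.

{\em (b) Limits that assume the light curve.} Now grant the competitor $\mu'_{\rm lim}$ exact knowledge of $R$, $F$ and the step shape, and require coverage only as the cutoff time varies. Then, for every $x_0>0$,
\begin{equation}\label{lower}
P(\mu'_{\rm lim}\geq\mu)\geq e^{-b_-}\left(1-\alpha e^{b_+}\right),\qquad
b_\pm=R\mu\left\langle[\pm(x-x_0)]_+\right\rangle .
\end{equation}

The proof is a two-point comparison. A source with coefficient $\mu$ that stops at $s=-\mu x_0$ populates the region $t<\mu(x-x_0)$. The massless source populates $t<0$ with the same intensity. The part reached only by the massive source holds $b_+$ events on average, and the part reached only by the massless source holds $b_-$.

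Let $\pi$ be the probability that the competitor excludes $\mu$ when both parts are empty. This is the same for the two sources. Coverage for the massive source requires $e^{-b_+}\pi\leq\alpha$. For the massless source, the probability of not excluding $\mu$ is at least $e^{-b_-}(1-\pi)$, which gives Eq.~(\ref{lower}).

\subsection{Limits in Borexino and JUNO}

We neglect the electron mass and nucleon recoil, and use the detected spectra
\begin{equation}\label{spec}
\frac{dP}{du}=\frac{(u+q)^2u^ne^{-u}}{Z},\qquad u=\frac{E-\Delta}{T}>0,\qquad q=\frac{\Delta}{T}.
\end{equation}
Here $\Delta=1.293\,$MeV and $Z=(n+2)!+2q(n+1)!+q^2n!$. The case $n=2$ is a Boltzmann flux, for which we take the mean energy of $16\,$MeV used in Ref.~\cite{CCC}. The case $n=4$ is the accretion spectrum of Ref.~\cite{Pagliaroli}, used in Ref.~\cite{Lu}.

Weighting Eq.~(\ref{spec}) by $x$ gives a gamma distribution of shape $n+1$, so that $\langle x\rangle=(10\,{\rm MeV}/T)^2n!/Z$. Also $g=\langle\max(x,x')\rangle-\langle x\rangle=\langle x\rangle(2\Pi-1)$, where $\Pi$ is the probability that this gamma variable is smaller than an independent $u$. Hence
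\begin{equation}
\frac{g}{\langle x\rangle}=\frac{105+30q}{8Z}\quad(n=2),\qquad
\frac{g}{\langle x\rangle}=\frac{10395+1890q}{32Z}\quad(n=4).
\end{equation}
Higher moments reduce to exponential integrals and are listed in Table~\ref{moments}.

\begin{table}
\caption{Parameters and moments of the detected spectra.}
\label{moments}
\begin{tabular}{cccccc}
\hline
$n$ & $T$ [MeV] & $\langle x\rangle$ & $g$ & $\sigma^2$ & $\langle x^3\rangle$\\
\hline
2 & 16/3 & 0.2602 & 0.1351 & 0.1620 & --\\
4 & 2.4 & 0.4866 & 0.2027 & 0.2288 & 0.9935\\
\hline
\end{tabular}
\end{table}

We consider three scenarios, all at $10\,$kpc.

{\em Onset in Borexino.} We take $n=2$ and the burst of Ref.~\cite{CCC}, with $N=79$ events and a decay time $\tau=3\,$s. Its $20\,$ms rise contains only 0.26 events, and we treat it as instantaneous. Eq.~(\ref{I}) gives
\begin{equation}
I=\frac{e^{-N\eta}-e^{-N}}{1-\eta},\qquad
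\eta=1-\langle e^{-\mu w/\tau}\rangle\geq\frac{\mu g}{\tau}-\frac{\mu^2\sigma^2}{2\tau^2},
\end{equation}
and $I$ decreases with $\eta$.

{\em Onset in JUNO.} We take $n=4$ and $R=R_0(1-e^{-t/\tau_r})$, with $\tau_r=50\,$ms as in Ref.~\cite{Lu}. The normalization $R_0=10\,{\rm ms}^{-1}$ gives 51 events below $10\,$MeV in the first $0.1\,$s, against 57 in the realization reported there. With $A=R_0/\tau_r$,
\begin{equation}
\Lambda(t+v)-\Lambda(t)=Rv+A\left(1-\frac{R}{R_0}\right)v^2\int_0^1(1-r)\,e^{-rv/\tau_r}dr ,
\end{equation}
where $R=R(t)$. For any random $v\geq0$, Jensen's inequality with weight $v^2(1-r)$ then gives
\begin{equation}\label{jensen}
\langle\Lambda(t+v)\rangle-\Lambda(t)\geq R\langle v\rangle+\frac{A\langle v^2\rangle}{2}\left(1-\frac{R}{R_0}\right)\exp\left(-\frac{\langle v^3\rangle}{3\tau_r\langle v^2\rangle}\right).
\end{equation}

We apply this to $v=\mu w$. From $|x-x'|\leq x+x'$ we have $\langle w^3\rangle\leq\langle x^3\rangle-\langle x\rangle\langle x^2\rangle<3.36\,\sigma^2$. Therefore $I\leq e^{-B}\langle e^{-\beta R(t_F)}\rangle$, with
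\begin{equation}
B={\textstyle\frac12}A\mu^2\sigma^2e^{-1.12\mu/\tau_r},\qquad \beta=\mu g-B/R_0 .
\end{equation}
The variable $L=\Lambda(t_F)$ is a unit exponential. At $t_F$ it obeys $R^2\leq2AL\leq R^2/(1-R/R_0)$, so $R\geq0.9\sqrt{2AL}$ whenever $L\leq8$. The standard lower bound on Mills' ratio gives $\langle e^{-k\sqrt{2L}}\rangle\leq1/(1+k^2)$ for $k>0$. Hence, for $\beta>0$,
\begin{equation}
I\leq e^{-B}\left[\frac{1}{1+0.81A\beta^2}+e^{-8}\right].
\end{equation}

{\em Cutoff in JUNO.} We take $n=2$ and $R=12\,{\rm ms}^{-1}$, the mean rate of the $40\,M_\odot$ model of Ref.~\cite{PW}, and use Eq.~(\ref{step}). A harder spectrum would weaken the limit roughly in proportion to its mean energy.

\begin{table}
\caption{Upper bounds on the median 95\% C.L. limit, from Eq.~(\ref{sens}).}
\label{results}
\begin{tabular}{lcccc}
\hline
 & \multicolumn{2}{c}{$\theta=1$} & \multicolumn{2}{c}{$\theta=3/4$}\\
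Scenario & $\mu$ [ms] & $m$ [eV] & $\mu$ [ms] & $m$ [eV]\\
\hline
Borexino, onset & 780 & 12.4 & 1260 & 15.7\\
JUNO, onset & 10.2 & 1.41 & 12.6 & 1.57\\
JUNO, cutoff & 1.43 & 0.53 & 2.04 & 0.63\\
\hline
\end{tabular}
\end{table}

Table~\ref{results} collects the results. For the cutoff we can also apply Eq.~(\ref{lower}). The choice $x_0=0.1279$, corresponding to $u=5$, gives $\langle(x-x_0)_+\rangle=0.1536$ and $\langle(x_0-x)_+\rangle=0.0213$. At $\mu=1.045\,$ms the right side of Eq.~(\ref{lower}) is 0.503. No valid analysis with an unknown cutoff time can therefore have a median below $0.45\,$eV, and ours is within 17\% of that value.

The bound (\ref{sens}) is loose at an onset, so for JUNO with $\theta=1$ we also evaluate Eq.~(\ref{levy}) more closely. This step involves interpolation and quadrature. It is a numerical evaluation rather than a strict bound.

Only terms with $z<\ln20$ need to be resolved, since any larger term already excludes $\mu$. Table~\ref{partial} lists the partial moments $g_k=\langle(x-y_z)_+^k\rangle$. Interpolating between its rows, $g_1\geq0.33\,e^{-3z/4}$, $g_2\geq0.30\,e^{-z/2}$ and $g_3/g_2\leq4.2$.

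\begin{table}
\caption{Partial moments of the $n=4$ spectrum; $u$ is the scaled energy at which $x=y_z$.}
\label{partial}
\begin{tabular}{ccccc}
\hline
$u$ & $z$ & $e^{3z/4}g_1$ & $e^{z/2}g_2$ & $g_3/g_2$\\
\hline
$\infty$ & 0 & 0.487 & 0.466 & 2.13\\
8 & 0.347 & 0.350 & 0.343 & 2.53\\
6 & 0.866 & 0.339 & 0.331 & 2.82\\
5 & 1.337 & 0.337 & 0.326 & 3.07\\
4 & 2.052 & 0.337 & 0.320 & 3.48\\
3 & 3.162 & 0.334 & 0.304 & 4.16\\
\hline
\end{tabular}
\end{table}

At $\mu=6.2\,$ms, Eq.~(\ref{jensen}) and the convexity of the exponential give
\begin{equation}
\nu(z)\geq a\,e^{-3z/4}+b\,e^{-z/2}\geq\nu_0\,e^{-2z/3},\qquad\nu_0=b+\min(a,2b),
\end{equation}
with $a=0.33\,\mu R(t_F)$ and $b=0.969\,[1-R(t_F)/R_0]$. We may thus replace $W$, conservatively, by a Poisson number of exponential terms of mean $3/2$:
\begin{equation}\label{series}
P(p>\alpha\,|\,t_F)\leq e^{-\nu_0}\sum_{j\geq0}\frac{\nu_0^j}{j!}\,h_j .
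\end{equation}
Here $h_j$ is the probability that $\xi$ and $j$ such terms sum to less than $\ln20$. For $j=0,\dots,6$ its values are 0.950, 0.693, 0.394, 0.180, 0.068, 0.022 and 0.006.

At the 10, 30, 50, 70 and 90\% quantiles of $t_F$, we find $\nu_0=1.37$, 1.70, 1.98, 2.29 and 2.64. The right side of Eq.~(\ref{series}) is then 0.60, 0.53, 0.47, 0.41 and 0.35, with mean 0.47. The median limit therefore lies below $\mu=6.2\,$ms, or
\begin{equation}
m\simeq1.1\,{\rm eV}.
\end{equation}

\subsection{Comparison with Other Methods}

In Borexino, the median limit is more than four times lower than the 55--79$\,$eV of Ref.~\cite{CCC}, at 95\% rather than 90\% C.L. It comes from a different channel, but applies to all three masses because their squares differ by less than $3\times10^{-3}\,{\rm eV}^2$.

The JUNO onset figure is at the level of the $1.12\pm0.33\,$eV of Ref.~\cite{Lu}, although no light curve enters the analysis. We do not claim a numerical gain over that fit. Our benchmark only approximates theirs, we quote a one-sided median rather than a mean, and $\theta=1$ takes the spectrum as known. Relative to Ref.~\cite{Totani}, the gain is that coverage holds exactly, for any mass and for any hardening consistent with Eq.~(\ref{floor}).

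Our cutoff figure is higher than the $0.39\,$eV of Ref.~\cite{PW}. That forecast uses a different spectrum and a binned likelihood with $\Delta\chi^2>3.84$, and we have not recomputed it. This threshold does, however, require care at a sharp edge.

Consider an unbinned fit in which everything but $\mu$ is known and the source stops at $s=0$. The likelihood is proportional to $e^{-R\langle x\rangle\mu}$ for $\mu\geq\hat\mu=\max_i(t_i/x_i)_+$, and vanishes otherwise. Thus $\Delta\chi^2=2R\langle x\rangle(\mu-\hat\mu)$. At the true $\mu$, we have $P(\mu-\hat\mu>d)=e^{-R\langle x\rangle d}$ for $d<\mu$. Every mass within reach is then wrongly excluded with probability $e^{-1.92}=15\%$. For our benchmark this prescription would return $0.35\,$eV, with a coverage of only 85\%.

Other forecasts reach lower by relying on further features of the source, such as the $0.14\,$eV obtained from rapid variations in a simulated signal~\cite{Ellis}. The limits in Table~\ref{results} are also weaker than the laboratory bound of $0.45\,$eV at 90\% C.L.~\cite{KATRIN}.

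\section{Conclusions}

The first or last inverse $\beta$ decay events of a supernova burst give an upper limit on the lightest neutrino mass whose confidence level holds for every light curve. The limit requires a one-sided bound on the spectrum, or else a bound on its hardening, and some such assumption is necessary. At an abrupt edge no method with the same guarantee does better. For our cutoff benchmark, even exact knowledge of the rate and the shape of the edge could improve the median by at most 17\%. At the onset in JUNO, the sensitivity is comparable to that of the published fit with free start and rise times.

The quoted sensitivities refer to idealized bursts, with exact energies and no echo. The remaining task is to choose the reference spectrum so that it covers the simulated supernovae, which is one inequality to be checked over a few milliseconds at the onset.

\end{document}
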